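\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

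\title[Closing the gap in the coupling constant]{Two-sided eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: closing the gap in the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35J30; 47A75, 31C15, 81Q10}
\keywords{polyharmonic Schr\"odinger operators, measure potentials, Otelbaev function, Lieb--Thirring inequalities}

\begin{document}

\begin{abstract}
We study the negative spectrum of $(-\Delta)^l-\mu$ in $\R^\Nb$, where $\mu$ is any non-negative Radon measure for which the quadratic form is semibounded. For $2l<\Nb$ we construct an effective potential whose phase volume bounds the eigenvalue counting function from above and from below, at every level including zero. The coupling constants in the two bounds can be made arbitrarily close, and they can be made equal if and only if $\Nb<\min\{4l,2l+3\}$. For arbitrary $\Nb$ and $l$, the same inequality is necessary and sufficient for the estimates of Nursultanov and Rozenblum to hold with one local Otelbaev-type function on both sides. We deduce two-sided Lieb--Thirring inequalities and show that, for all $2l<\Nb$, the semiclassically normalized eigenvalue moments are monotone in the coupling up to a constant factor.
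\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cwikel--Lieb--Rozenblum (CLR) and Lieb--Thirring (LT) inequalities bound the negative spectrum of a Schr\"odinger operator by a volume in phase space; see \cite{FLW}. In general they cannot be reversed, and they lose their meaning when the potential is a singular measure. One remedy is to compute the phase volume for an \emph{effective} potential. We discuss how accurate this procedure can be for the operator
\[
 H_\mu=(-\Delta)^l-\mu\quad\text{in }L^2(\R^\Nb),
\]
where $l$ is a positive integer and $\mu$ is a non-negative Radon measure. For a function $w\ge0$ and a level $\lambda\ge 0$, the role of the phase volume will be played by
\[
 \Vc(\lambda;w)=\int_{\{w>\lambda\}}w(x)^{\frac{\Nb}{2l}}\dd x .
\]

For $l=1$, Fefferman and Phong \cite{Fef}, and then Kerman and Sawyer \cite{KS}, estimated the number $N(-\lambda;H_\mu)$ of eigenvalues below $-\lambda$ by counting cubes on which the potential is large. The thresholds of largeness in their upper and lower bounds are different. Bachmann, Froese and Schraven \cite{BFS} obtained two-sided bounds in terms of the landscape function, with constants that depend on the potential through a Harnack inequality. For $\Nb=l=1$, Fulsche, Nursultanov and Rozenblum \cite{FNR} proved two-sided LT estimates with the same Otelbaev function on both sides.

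The closest work to ours is that of Nursultanov and Rozenblum \cite{NR}, who treat all $2l<\Nb$. Their Otelbaev function is $q^*_{\mu,\tau}(x)=t^{-2l}$, where $t$ is the supremum of the edges of the cubes $Q$ centred at $x$ with $\sup_{E\subset Q}\mu(E)/\operatorname{Cap}_l(E)<1/\tau$. Under a capacitary smallness condition on $\mu$, they prove \cite[Theorem 4.6]{NR} that, for certain $\tau_1<\tau_2$ and all $\lambda>0$,
\begin{equation}\label{eq:NR}
 c\,\lambda^{\frac{\Nb}{2l}}\Lc\{q^*_{\mu,\tau_1}>A\lambda\}\le N(-\lambda;H_\mu)\le C\,\Vc(\lambda/A;q^*_{\mu,\tau_2}),
\end{equation}
where $\Lc$ is the Lebesgue measure.

There are two gaps in \eqref{eq:NR}. First, the functionals on the two sides are different. For a strong, bounded, compactly supported potential, the right-hand side tends to infinity as $\lambda\to0$, while the left-hand side falls below a constant independent of the potential. Second, $q^*_{\mu,\tau_2}=q^*_{(\tau_2/\tau_1)\mu,\tau_1}$, so the two sides refer to different coupling constants. This cannot be repaired by changing $C$ and $A$, since a change of the coupling can make a finite phase volume infinite; cf. \cite[Sect.~5.2]{NR}.

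We close the first gap for all $2l<\Nb$ and determine exactly when the second one can be closed. After the preliminaries of Sect.~2, we introduce in Sect.~3 a version $q_\mu$ of the Otelbaev function, in which the capacitary ratio is replaced by the lowest Dirichlet energy of a ball, and a thinned version $W_\mu\le 4^lq_\mu$ of it. The main result, Theorem~\ref{thm:main} in Sect.~4, implies that for every $\varepsilon>0$ and all $\lambda\ge0$,
\begin{equation}\label{eq:intro}
 c\,\Vc(\lambda;W_\mu)\le N(-\lambda;H_\mu)\le C_\varepsilon\,\Vc(\lambda/A_\varepsilon;W_{(1+\varepsilon)\mu}).
\end{equation}
The only hypothesis is that $H_{(1+\varepsilon)\mu}$ is semibounded. Moreover, one can take $\varepsilon=0$ if
\begin{equation}\label{eq:dim}
 \Nb<\min\{4l,\,2l+3\},
\end{equation}
that is, for $\Nb\le3$ if $l=1$ and for $\Nb\le 2l+2$ if $l\ge2$. Under \eqref{eq:dim}, estimate \eqref{eq:NR} itself holds with $q_\mu$ on both sides. This is Theorem~\ref{thm:q}, which also covers the cases $\Nb\le2l$ not treated in \cite{NR}.

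The difficulty at $\varepsilon=0$ is that no fraction of the kinetic energy is available to pay for localization, and for $l\ge2$ there is no maximum principle. We localize the Birman--Schwinger operator instead. Since the Riesz kernel is positive, an oscillating charge has smaller energy than its total variation. When \eqref{eq:dim} holds, this surplus pays for all the errors.

Sect.~5 contains the corresponding LT estimates. The upper bound of Theorem~\ref{thm:main} is homogeneous in the coupling constant. For all $2l<\Nb$ this gives a version, up to a constant factor, of Stubbe's monotonicity theorem \cite{Stubbe} for all moments $\gamma\ge0$. In Sect.~6 we derive \eqref{eq:NR} from our results and show that \eqref{eq:dim} is sharp: if it fails, then no locally defined effective potential can stand on both sides of \eqref{eq:NR}.

Several of our tools are borrowed. Intervals whose length is matched to the local ground state energy appear in Damanik and Remling \cite{DR}. Families of disjoint annuli were used for lower bounds by Grigor'yan, Netrusov and Yau \cite{GNY}, following Korevaar. The decomposition of the Riesz kernel into scales is of the type used in \cite{FdL}, and the localization formula for integral kernels is of the type used in \cite{LY}. Lemma~\ref{lem:necks} is a form of the thick--thin decomposition, and distant interactions are handled by the usual multipole expansion.

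We do not find the optimal dependence of the constants on $\varepsilon$ when \eqref{eq:dim} fails, and we prove \eqref{eq:intro} only for $2l<\Nb$.

\section{Notations and setting}

\subsection{Main notations}
We put $\alpha=\Nb-2l$ and assume $\alpha>0$ unless the contrary is stated. Functions are real-valued, $\|\cdot\|$ is the norm of $L^2(\R^\Nb)$, and $\|\nabla^su\|=\|(-\Delta)^{s/2}u\|$ for $s\ge0$. The constants $c,C,A$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\Nb$ and $l$ unless other parameters are indicated. The cardinality of a set $X$ is $|X|$, and $B(z,R)$ is an open ball. A \emph{shell of radius $R$} is a set
\[
 \Ac(z;r,R)=\{y:\ r<|y-z|<R\},\qquad 0\le r\le R/2 .
\]

\subsection{Formulation of the problem}
For arbitrary $\Nb$ and $l$, let
\[
 a_\mu[u]=\|\nabla^lu\|^2-\int u^2\dd\mu,\qquad u\in C_0^\infty(\R^\Nb).
\]
We call a non-negative Radon measure $\mu$ \emph{admissible} if $a_\mu[u]\ge-\Lambda_\mu\|u\|^2$ for some $\Lambda_\mu>0$. Then $a_\mu$ is continuous in the Sobolev space $\Ht^l(\R^\Nb)$. None of our constants depends on $\Lambda_\mu$. If $\mu$ satisfies the capacitary condition \cite[Condition 2.3]{NR}, then all its positive multiples are admissible \cite[Proposition 2.8]{NR}.

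For $\lambda\ge0$, we define $N(-\lambda;H_\mu)$ as the supremum of the dimensions of the subspaces of $C_0^\infty(\R^\Nb)$ on which $a_\mu[u]+\lambda\|u\|^2$ is negative definite. Whenever $a_\mu$ is closable, this is the dimension of the spectral subspace of $H_\mu$ for $(-\infty,-\lambda)$, by Glazman's lemma. Note that $N(0;H_\mu)=\sup_{\lambda>0}N(-\lambda;H_\mu)$.

If $\alpha>0$, a cut-off function at scale $t$ around a point has $\Ht^l$ norm $O(t^{\alpha/2})$ as $t\to0$. Hence admissible measures have no atoms, and $C_0^\infty(B\setminus\{z\})$ is $\Ht^l$-dense in $C_0^\infty(B)$ for every ball $B$.

\subsection{Riesz energies}
Let $G(y)=c_{\Nb,l}|y|^{-\alpha}$ be the kernel of $(-\Delta)^{-l}$. Take a radial $\varphi\in C_0^\infty(B(0,1/2))$ with $\varphi\ge0$, $\varphi\not\equiv0$, and put $\Phi=\varphi*\varphi$. By homogeneity, we can normalize $\varphi$ so that $G(y)=\int_0^\infty t^{-\alpha-1}\Phi(y/t)\dd t$. For $b>0$, set
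\[
 G_b(y)=\int_0^b t^{-\alpha-1}\Phi(y/t)\dd t .
\]

\begin{lemma}\label{lem:kernel}
We have $0\le G_b\le G$, and $G_b(y)=0$ for $|y|\ge b$. The derivatives of $G_b$ of order $\Nb+1$ are bounded by $C|y|^{-\alpha-\Nb-1}$. Moreover, for some $A_0=A_0(\Nb,l)$,
\begin{gather}
 G(y)-G_b(y)\gtrsim(b+|y|)^{-\alpha},\label{eq:K1}\\
 (|\xi|^{2l}+A_0b^{-2l})^{-1}\le\widehat G_b(\xi)\le|\xi|^{-2l}.\label{eq:K2}
\end{gather}
\end{lemma}

\begin{proof}
Everything except \eqref{eq:K2} follows from the facts that $\Phi$ is smooth, non-negative, supported in $B(0,1)$ and positive near $0$. By scaling, let $b=1$. Since $\widehat\Phi=\widehat\varphi^{\,2}\ge0$, the function $\widehat G_1(\xi)=\int_0^1t^{2l-1}\widehat\Phi(t\xi)\dd t$ is continuous, strictly positive and at most $|\xi|^{-2l}$. The difference $|\xi|^{-2l}-\widehat G_1(\xi)$ decays rapidly at infinity. Therefore $1/\widehat G_1(\xi)-|\xi|^{2l}$ is bounded.
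\end{proof}

We write $I(\sigma,\sigma')=\iint G(y-y')\dd\sigma(y)\dd\sigma'(y')$ and $I(\sigma)=I(\sigma,\sigma)$. The same expression with the kernel $G_b$ is denoted by $I_b$. We use these energies for $\sigma=f\mu$, where $\mu$ is admissible and $f$ is a bounded Borel function with compact support. Then $|\sigma|$ is a finite measure in $\Ht^{-l}(\R^\Nb)$. So $I(|\sigma|)<\infty$, and the energies can be computed by Plancherel's formula. In particular, $0\le I_b(\sigma)\le I(\sigma)$.

For $z\in\R^\Nb$ and $0\le r<R$, define $m(\sigma;z,r,R)\ge0$ by
\[
 m(\sigma;z,r,R)^2=R^{-\alpha}\Bigl(\int\dd|\sigma|\Bigr)^2+r^{\alpha}\Bigl(\int|y-z|^{-\alpha}\dd|\sigma|(y)\Bigr)^2 ,
\]
where the last term is omitted if $r=0$.

\begin{lemma}\label{lem:sign}
Let $\sigma$ be concentrated on $\{r\le|y-z|\le R\}$, with Jordan decomposition $\sigma^+-\sigma^-$. Suppose that
\begin{equation}\label{eq:bal}
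 \int\dd\sigma=0\quad\text{and, if $r>0$,}\quad\int|y-z|^{-\alpha}\dd\sigma(y)=0 .
\end{equation}
Then $m(\sigma;z,r,R)^2\lesssim I(\sigma^+,\sigma^-)$.
\end{lemma}

\begin{proof}
If $\int h\dd\sigma=0$, then $(\int h\dd|\sigma|)^2=4\int h\dd\sigma^+\int h\dd\sigma^-$. It remains to note that $|y-y'|\le2R$ and $r|y-y'|\le 2|y-z||y'-z|$ on the set in question.
\end{proof}

\section{The effective potentials. Definition and main properties}

In Sects.~3--5 the measure $\mu$ is admissible.

\begin{definition}\label{def:q}
Let $\Nb$ and $l$ be arbitrary. A ball or a shell $\Omega$ of radius $R$ is \emph{deep} if
\[
 a_\mu[u]<-R^{-2l}\|u\|^2\quad\text{for some }u\in C_0^\infty(\Omega).
\]
We set $\delta_\mu(x)=\inf\{R:\ B(x,R)\text{ is deep}\}$ and $q_\mu=\delta_\mu^{-2l}$, with $\inf\varnothing=\infty$.
\end{definition}

The radii of deep sets are at least $\Lambda_\mu^{-1/2l}$. A ball containing a deep set is deep. Hence $\delta_\mu$ is either identically infinite or $1$-Lipschitz. For $\alpha>0$, the ball $B(z,R)$ is deep if and only if the shell $\Ac(z;0,R)$ is deep.

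\begin{definition}\label{def:W}
Sort the deep shells into classes by the interval $[2^n,2^{n+1})$, $n\in\mathbb Z$, containing the radius. Starting from the lowest non-empty class, choose in each class a maximal family of shells that are disjoint from each other and from all shells chosen before. Let $\Omega_k$ be the chosen shells and $\varrho_k$ their radii. We set
\[
 W_\mu=\sum_k\varrho_k^{-2l}\,\mathbf 1_{\Omega_k}.
\]
\end{definition}

All statements about $W_\mu$ hold for every choice in this construction.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item $\Vc(\lambda;W_\mu)\simeq|\{k:\ \varrho_k^{-2l}>\lambda\}|$ for $\lambda\ge0$.
\item $W_\mu\le4^lq_\mu$.
\item For each $R_0>0$ there is a set $X$ with $|X|\lesssim\Vc((2R_0)^{-2l};W_\mu)$ such that, for every deep shell $\Ac(z;r,R)$ with $R\le R_0$, the shell $\Ac(z;r,2R)$ meets $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
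The first statement holds because $\Lc(\Omega_k)\simeq\varrho_k^\Nb$. For the second, if $x\in\Omega_k$, then $B(x,2\varrho_k)$ contains $\Omega_k$ and is deep.

For each $k$ with $\varrho_k<2R_0$, take a $(\varrho_k/10)$-net of bounded cardinality in the ball of radius $2\varrho_k$ concentric with $\Omega_k$. Let $X$ be the union of these nets. By maximality, a deep shell $\Ac(z;r,R)$ has a common point $y$ with some $\Omega_k$ for which $\varrho_k<2R$. Move $y$ radially away from $z$ by the distance $\varrho_k/4$, to a point $y'$. The ball $B(y',\varrho_k/4)$ lies in $\Ac(z;r,2R)$, and it contains a point of $X$ if $R\le R_0$.
\end{proof}

Next we express in terms of Riesz energies the fact that a shell is not deep. The coefficient of $\int f^2\dd\mu$ below is essential.

\begin{lemma}\label{lem:key}
Let $0<\kappa\le1/2$; if $\Nb<4l$, the value $\kappa=0$ is also allowed. Suppose that $\Ac(z;r,R)$ is not deep, and let $f\ge0$ be a bounded Borel function vanishing outside $\{4r\le|y-z|\le R/4\}$. Then $\nu=f\mu$ satisfies
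\[
 I(\nu)\le(1+\kappa)\int f^2\dd\mu+C_\kappa\,m(\nu;z,r,R)^2 .
\]
\end{lemma}

\begin{proof}
Let $z=0$ and $m=m(\nu;0,r,R)$. Let $\Omega$ be the shell, or the ball $B(0,R)$ if $r=0$. Since $2vf-v^2\le f^2$ and $\Omega$ is not deep,
\begin{equation}\label{eq:dual}
 2\int v\dd\nu-\|\nabla^lv\|^2-R^{-2l}\|v\|^2\le\int f^2\dd\mu,\qquad v\in C_0^\infty(\Omega).
\end{equation}
Put $U=G*\nu$, so that $\|\nabla^lU\|^2=\int U\dd\nu=I(\nu)$. Let $\zeta\in C_0^\infty(\Omega)$ be a standard cut-off equal to $1$ on $\{3r\le|y|\le R/2\}$, varying at scale $r$ near the inner boundary and at scale $R$ near the outer one. By mollification, \eqref{eq:dual} holds for $v=\zeta U$, with $\int v\dd\nu=I(\nu)$.

The function $w=(1-\zeta)U$ vanishes near $\supp\nu$. Hence $(\nabla^lU,\nabla^lw)=\int w\dd\nu=0$, and
\[
 \|\nabla^lv\|^2=I(\nu)+\|\nabla^lw\|^2 .
\]
The derivatives of $U$ of order $j\le l$ are bounded by $C\nu(\R^\Nb)|y|^{-\alpha-j}$ for $|y|\ge R/2$, and by $Cr^{-j}\int|y'|^{-\alpha}\dd\nu(y')$ for $|y|<3r$. The Leibniz rule gives $\|\nabla^lw\|^2\lesssim m^2$.

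If $\Nb<4l$, then $G$ is locally square integrable, and
\[
 R^{-2l}\|v\|^2\le R^{-2l}\nu(\R^\Nb)^2\|G\|^2_{L^2(B(0,2R))}\lesssim m^2 .
\]
Now \eqref{eq:dual} gives the claim with $\kappa=0$. In any dimension, $\|v\|_{L^1}\lesssim R^{2l}\nu(\R^\Nb)$. Splitting the Fourier integral at $|\xi|=\epsilon^{-1/2l}/R$, we get
\[
 R^{-2l}\|v\|^2\le\epsilon\|\nabla^lv\|^2+C_\epsilon R^{-2l-\Nb}\|v\|_{L^1}^2\le\epsilon I(\nu)+C'_\epsilon m^2 .
\]
It remains to choose $\epsilon$ with $(1-\epsilon)^{-1}=1+\kappa$.
\end{proof}

\section{Eigenvalue counting function. Two-sided estimates}

\subsection{Coverings associated with a finite set}\label{ss:cover}
Let $X\subset\R^\Nb$ be finite, possibly empty, and put $d(y)=\min\{1,\operatorname{dist}(y,X)\}$.

\begin{lemma}\label{lem:necks}
Let $L\ge16$ be a power of $2$. There are at most $C_L|X|$ pairwise disjoint shells $\Nc_i=\Ac(z_i;r_i,R_i)$, called \emph{necks}, with the following properties. The centres $z_i$ belong to $X$, the non-zero radii $r_i,R_i$ are powers of $2$, and
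\begin{equation}\label{eq:neck}
 LR_i\le1,\qquad\Ac(z_i;r_i/L,LR_i)\cap X=\varnothing,\qquad\int_{\{0<d<1\}\setminus\bigcup\Nc_i}d^{-\Nb}\dd y\le C_L|X| .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k=2^{-k}$. Choose $X_0\subset X_1\subset\dots$ so that $X_k$ is a maximal $t_k$-separated subset of $X$. With each pair $(x,k)$, $x\in X_k$, associate the ring $\{t_k\le|y-x|<2t_k\}$. Call it \emph{clear} if $2Lt_k\le1$ and $\Ac(x;t_k/L,2Lt_k)\cap X=\varnothing$.

We claim that at most $C_L|X|$ rings are not clear. Let $2^n=4L$. At most $n|X|$ rings have $k<n$. If $k\ge n$ and the ring $(x,k)$ is not clear, there is $x'\in X$ with $t_k/L<|x'-x|<2Lt_k$. Hence there is $x''\in X_{k+n}$ with $0<|x''-x|<t_{k-n}$. One of the points $x,x''$ then belongs to $X_{k+n}\setminus X_{k-n}$. A given point lies in this difference for at most $2n$ values of $k$, and at most $C_L$ points of $X_k$ are within $t_{k-n}$ of it. This proves the claim.

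Clear rings are disjoint. Indeed, suppose that clear rings $(x,k)$ and $(x',k')$ meet, with $k\le k'$. Then $|x-x'|<4t_k$, and so $|x-x'|\le t_k/L$. It follows that $2t_{k'}>t_k-t_k/L$, whence $|x-x'|<t_{k'}$. Both points are in $X_{k'}$, so $x=x'$, and then $k=k'$.

Define the necks as the interiors of the unions of maximal runs of consecutive clear rings with a common centre. Their number is at most $|X|$ plus the number of rings that are not clear. The first two properties in \eqref{eq:neck} hold by construction. Finally, let $t_k\le d(y)<2t_k$ with $k\ge1$. There is $x\in X_{k-1}$ with $t_k\le|y-x|<4t_k$, so $y$ lies in a ring of inner radius at most $2d(y)$. Thus each ring that is not clear contributes at most $C$ to the integral.
\end{proof}

On $\Nc_i$ we have $|y-z_i|/2\le d(y)\le|y-z_i|$. For $K\ge1$ we use the shortened, possibly empty, necks
\[
 \Nc_i^K=\{y:\ Kr_i<|y-z_i|<R_i/K\}.
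\]

For $M\ge4$, let $\Qc_M$ be the family of maximal half-open dyadic cubes $Q$ with $M\ell_Q\le\inf_Qd$, where $\ell_Q=\operatorname{diam}Q$. These Whitney cubes partition $\R^\Nb\setminus X$, and
\begin{equation}\label{eq:whit}
 M\ell_Q\le d\le3M\ell_Q\quad\text{on }Q .
\end{equation}
Let $z_Q$ be the centre of $Q$ and $B_Q=B(z_Q,\ell_Q)$. Intersecting balls $B_Q$ have comparable radii, so their overlap is bounded in terms of $\Nb$. There are non-negative $\psi_Q\in C_0^\infty(B_Q)$ with $\sum\psi_Q^2=1$ outside $X$, whose derivatives of order $j$ are bounded by $C_j\ell_Q^{-j}$.

We call a cube \emph{free} if $d\ge1/2$ on it. In this case $\ell_Q\ge1/(6M)$. For the other cubes,
\begin{equation}\label{eq:count}
 \bigl|\{Q\in\Qc_M:\ Q\text{ is not free and lies in no }\Nc_i^K\}\bigr|\le C_{L,M,K}|X| .
\end{equation}
Indeed, such a cube lies in $\{0<d<1\}$. It does not meet any $\Nc_i^{2K}$, because at a common point $y$ we would have $\ell_Q\le|y-z_i|/4$, and so $Q\subset\Nc_i^K$. By Lemma~\ref{lem:necks}, the integral of $d^{-\Nb}$ over $\{0<d<1\}\setminus\bigcup\Nc_i^{2K}$ is at most $C_{L,K}|X|$, and each cube contributes at least $cM^{-\Nb}$ to it.

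\subsection{Eigenvalue estimates}
In the next two lemmas, $\mu$ and $X$ are related as follows.

\begin{condition}\label{cond:X}
No shell $\Ac(z;r,R)$ with $R\le1$ and $\Ac(z;r,2R)\cap X=\varnothing$ is deep.
\end{condition}

We begin with small coupling constants. Here we use the CLR inequality \cite{Roz,Cwikel}: if $2l<\Nb$ and $V\ge0$, then $N(0;(-\Delta)^l-V)\lesssim\int V^{\frac\Nb{2l}}\dd x$.

\begin{lemma}\label{lem:small}
There is $C_1=C_1(\Nb,l)$ such that, under Condition~\ref{cond:X},
\[
 N(-C_1\eta;H_{\eta\mu})\lesssim\eta^{\frac\Nb{2l}}|X|\quad\text{for }0<\eta\le1/(2C_1).
\]
\end{lemma}

\begin{proof}
Take $L=16$. Cover $\R^\Nb\setminus X$ by the non-empty sets $\Nc_i^2$ and the cubes $Q\in\Qc_{L}$ lying in none of them. For each of these sets take a standard cut-off $\zeta$ equal to $1$ on it and supported in $\Nc_i$, respectively in $B_Q$. If $r_i=0$, we add the centre to $\Nc_i$. Neither $\Nc_i$ nor $B_Q$ is deep. Together with the Friedrichs inequality, this gives $\int(\zeta u)^2\dd\mu\lesssim\|\nabla^l(\zeta u)\|^2$.

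The function $\zeta$ varies only on $B_Q$, respectively on the one or two collars that make up $\Nc_i\setminus\Nc_i^2$. These sets have fixed shapes and diameters comparable to $d$. We apply the Leibniz rule and the interpolation inequality for intermediate derivatives on each of them, and sum. Since $\mu(X)=0$, we get
\[
 \int u^2\dd\mu\le C_1\Bigl(\|\nabla^lu\|^2+\|u\|^2+\int Vu^2\dd x\Bigr).
\]
Here $V=d^{-2l}$ on the union of the collars and of the balls $B_Q$ of the non-free cubes of the cover, and $V=0$ elsewhere. By Lemma~\ref{lem:necks} and \eqref{eq:count}, $\int V^{\frac{\Nb}{2l}}\dd x\lesssim|X|$. For $\eta\le1/(2C_1)$,
\[
 a_{\eta\mu}[u]+C_1\eta\|u\|^2\ge\tfrac12\|\nabla^lu\|^2-C_1\eta\int Vu^2\dd x ,
\]
and the CLR inequality finishes the proof.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:full}
Let $0<\eta_0<1$; if \eqref{eq:dim} holds, the value $\eta_0=1$ is also allowed. There are $A_1,C_2$ depending only on $\Nb,l,\eta_0$ such that, under Condition~\ref{cond:X},
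\[
 N(-A_1;H_{\eta_0\mu})\le C_2|X| .
\]
\end{lemma}

\begin{proof}
If $\eta_0=1$, put $\kappa=0$. Otherwise choose $\kappa\in(0,1/2]$ with $1+2\kappa\le1/\eta_0$. We shall fix, in this order, large powers of two $L\ge16$, $T\ge4$ and $M\ge\max\{L,4T\}$, depending only on $\Nb,l,\kappa$. Implicit constants will not depend on $L$ or $M$. Put $b=1/(6M)$.

Let $u\in C_0^\infty(\R^\Nb)$ and $\sigma=u\mu$. We show that at most $C_{L,M}|X|$ linear conditions on $u$ imply
\begin{equation}\label{eq:goal}
 I_b(\sigma)\le(1+2\kappa)\int u^2\dd\mu .
\end{equation}
This suffices. Indeed, by \eqref{eq:K2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \Bigl(\int u^2\dd\mu\Bigr)^2=\Bigl(\int u\dd\sigma\Bigr)^2\le\bigl(\|\nabla^lu\|^2+A_0b^{-2l}\|u\|^2\bigr)I_b(\sigma),
\end{equation}
so \eqref{eq:goal} gives $a_{\eta_0\mu}[u]+A_0b^{-2l}\|u\|^2\ge0$.

\smallskip
\textbf{Step 1. Localization.} Take the necks of Lemma~\ref{lem:necks} and the functions $\psi_Q$, $Q\in\Qc_L$. We form a coarser partition of unity $\{\chi_j\}$. To each neck $\Nc_i$ we assign the function $(\sum_{Q\subset\Nc_i}\psi_Q^2)^{1/2}$ and the parameters $(z_j,r_j,R_j)=(z_i,r_i,R_i)$. To each cube $Q$ lying in no neck we assign the function $\psi_Q$ and the parameters $(z_j,r_j,R_j)=(z_Q,0,\ell_Q)$. An index $j$ is \emph{free} if it comes from a free cube. By Lemma~\ref{lem:necks} and \eqref{eq:count}, at most $C_L|X|$ indices are not free.

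In all cases, $\chi_j$ vanishes outside $\{r_j/2\le|y-z_j|\le2R_j\}$, and the shell $\Ac(z_j;r_j/L,LR_j/2)$ is not deep. For $y\notin X$, the vector $\chi(y)=(\chi_j(y))_j$ has non-negative entries and unit length. The properties of the $\psi_Q$ give
\begin{equation}\label{eq:chi}
 |\chi(y)-\chi(y')|\lesssim L\,\frac{|y-y'|}{d(y)},\qquad\chi\text{ is constant on each }\Nc_i^2 .
\end{equation}

Put $\sigma_j=\chi_j\sigma$. Only finitely many of these measures are non-zero. Define the surplus
\[
 \Gamma_j=I(|\sigma_j|)-I_b(\sigma_j),\qquad\Gamma=\sum_j\Gamma_j .
\]
Since $I_b(\sigma_j)\le I(\sigma_j)$ and $I_b(\sigma_j)\le I_b(|\sigma_j|)$, we have, using \eqref{eq:K1},
\begin{equation}\label{eq:gain}
 \Gamma_j\ge4I(\sigma_j^+,\sigma_j^-),\qquad\Gamma_j\gtrsim\iint\frac{\dd|\sigma_j|(y)\dd|\sigma_j|(y')}{(b+|y-y'|)^{\alpha}} .
\end{equation}
For each non-free $j$, impose on $\sigma_j$ the conditions \eqref{eq:bal} with $z=z_j$ and $r=r_j/2$. Then, for all $j$,
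\[
 m(\sigma_j;z_j,r_j/L,LR_j/2)^2\lesssim L^{-\alpha}\,m(\sigma_j;z_j,r_j/2,2R_j)^2\lesssim L^{-\alpha}\Gamma_j .
\]
For non-free $j$ this follows from Lemma~\ref{lem:sign} and the first bound in \eqref{eq:gain}. For free $j$ it follows from the second bound, because $r_j=0$ and $R_j\ge1/(6L)\ge b$.

Apply Lemma~\ref{lem:key} with $f=\chi_j|u|$. We can now fix $L$, independently of $M$, so that
\[
 I(|\sigma_j|)\le(1+\kappa)\int\chi_j^2u^2\dd\mu+\tfrac12\Gamma_j .
\]
We sum over $j$. Using the definition of $\Gamma_j$ and the inequality $\Gamma_j\le I(|\sigma_j|)$, we obtain
\begin{equation}\label{eq:step1}
 \sum_jI_b(\sigma_j)+\tfrac12\Gamma\le(1+\kappa)\int u^2\dd\mu,\qquad\sum_jI(|\sigma_j|)\le3\int u^2\dd\mu .
\end{equation}

\smallskip
\textbf{Step 2. A lower bound for the surplus.} We partition $\R^\Nb\setminus X$ into \emph{cells} $S$ of two kinds. A \emph{neck cell} is a non-empty set $\Nc_i^M$, with $(z_S,r_S,\ell_S)=(z_i,Mr_i,R_i/M)$. A \emph{block} is a non-empty set $Q\setminus\bigcup_i\Nc_i^M$, $Q\in\Qc_M$, with $(z_S,r_S,\ell_S)=(z_Q,0,\ell_Q)$. Always $S\subset B(z_S,\ell_S)$. A cell is \emph{free} if it is a block coming from a free cube; then $\ell_S\ge b$. At most $C_{L,M}|X|$ cells are not free.

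On each non-free cell, impose the conditions \eqref{eq:bal} on $\sigma|_S$, with $z=z_S$ and $r=r_S$, and also
\begin{equation}\label{eq:mom}
 \int_Sp\dd\sigma=\int_Sp\,\chi_j\dd\sigma=0\quad\text{for all $j$ and all polynomials $p$ of degree}\le\Nb .
\end{equation}
Only a bounded number of the $\chi_j$ are non-zero on a given cell. So we have imposed at most $C_{L,M}|X|$ conditions in total.

Let $m_S=m(\sigma|_S;z_S,r_S,\ell_S)$. If $M/L$ is large, \eqref{eq:whit} and \eqref{eq:chi} give $\chi(y)\cdot\chi(y')\ge1/2$ on each $S\times S$. Sum \eqref{eq:gain} over $j$, noting that $\sigma_j^\pm=\chi_j\sigma^\pm$, and keep only the parts $S\times S$ of the double integrals. We use the first bound and Lemma~\ref{lem:sign} for the non-free cells, and the second bound for the free ones. The result is
\begin{equation}\label{eq:step2}
 \sum_Sm_S^2\lesssim\Gamma .
\end{equation}

\smallskip
\textbf{Step 3. The localization error.} We have
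\[
 I_b(\sigma)-\sum_jI_b(\sigma_j)=\sum_{S,S'}\Ec_{SS'},\qquad\Ec_{SS'}=\iint_{S\times S'}E(y,y')\dd\sigma(y)\dd\sigma(y'),
\]
where
\[
 E(y,y')=G_b(y-y')\bigl(1-\chi(y)\cdot\chi(y')\bigr)=\tfrac12G_b(y-y')|\chi(y)-\chi(y')|^2 .
\]
By symmetry, the error is at most twice the sum of $|\Ec_{SS'}|$ over the pairs with $\ell_S\le\ell_{S'}$. We use two observations.

First, let $S$ be non-free. By \eqref{eq:mom}, for each $y'$ the measure $(1-\chi(y)\cdot\chi(y'))\dd\sigma(y)$ on $S$ annihilates polynomials of degree at most $\Nb$. Its total variation is at most $|\sigma|(S)$. If $|y'-z_S|\ge2\ell_S$ on $S'$, the Taylor expansion of $G_b(\cdot-y')$ at $z_S$ gives
\begin{equation}\label{eq:taylor}
 |\Ec_{SS'}|\lesssim\ell_S^{\Nb+1}|\sigma|(S)\int_{S'}|y'-z_S|^{-\alpha-\Nb-1}\dd|\sigma|(y').
\end{equation}
Second, the cubes of $\Qc_M$ are disjoint, and so are the neck cells. The latter have $r_S\le\ell_S/2$, since the radii are powers of $2$. Comparing volumes, we see that for $s\ge t$ and any $x$,
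\begin{equation}\label{eq:dens}
 \bigl|\{S:\ t\le\ell_S<2t,\ |z_S-x|\le s\}\bigr|\lesssim(s/t)^\Nb .
\end{equation}
Put $D=|z_S-z_{S'}|$. There are three types of pairs. In the sums below, $t$ runs over powers of $2$.

\smallskip
(i) \emph{$D\ge T\ell_{S'}$.} The distance between the cells is at least $D/2\ge2\ell_S$. If $S$ is free, this exceeds $b$, and $\Ec_{SS'}=0$. Otherwise, \eqref{eq:taylor} and the bound $|\sigma|(S)\le\ell_S^{\alpha/2}m_S$, valid for every cell, give
\[
 |\Ec_{SS'}|\lesssim(\ell_S/D)^{\Nb+1}m_Sm_{S'} .
\]
By \eqref{eq:dens}, the sums of the coefficients $(\ell_S/D)^{\Nb+1}$ over $S$ for fixed $S'$, and over $S'$ for fixed $S$, are at most
\[
 C\sum_{t\le\ell_{S'}}\frac{t}{T\ell_{S'}}\lesssim\frac1T
 \quad\text{and}\quad
 C\sum_{t>\ell_S/2}\frac{\ell_S^{\Nb+1}}{Tt^{\Nb+1}}\lesssim\frac1T ,
\]
respectively. By the Schur test, these pairs contribute at most $CT^{-1}\sum m_S^2$.

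\smallskip
(ii) \emph{$D<T\ell_{S'}$ and $S'=\Nc_i^M$ is a neck cell.} Since $M\ge4T$, we have $S\subset B(z_i,R_i/2)$. If $S\subset\Nc_i^2$, then $E=0$ on $S\times S'$ by \eqref{eq:chi}. Otherwise $S$ contains a point $y$ with $|y-z_i|\le2r_i$. Then $r_i>0$, the cell $S$ is not free, and
\[
 B(z_S,\ell_S)\subset B(z_i,3r_i).
\]
For a block, this inclusion follows from $\ell_S\le d(y)/M\le2r_i/M$. A neck cell $S\ne S'$ is disjoint from $\Nc_i$, so it lies in the closure of $B(z_i,r_i)$, and so does its convex hull $B(z_S,\ell_S)$.

On $S'$ we therefore have $|y'-z_S|\ge|y'-z_i|/2\ge Mr_i/2\ge2\ell_S$. Using the second term of $m_{S'}$ in \eqref{eq:taylor}, we get
\[
 |\Ec_{SS'}|\lesssim M^{-\Nb-1}(\ell_S/r_i)^{\Nb+1}m_Sm_{S'} .
\]
For fixed $S'$, the sum of $(\ell_S/r_i)^{\Nb+1}$ is at most $C\sum_{t\le3r_i}t/r_i\lesssim1$, by \eqref{eq:dens}. For fixed $S$, each dyadic value $r_i\ge\ell_S/3$ occurs a bounded number of times, because the shells $\Ac(z_i;r_i,2r_i)$ are disjoint and lie in $B(z_S,5r_i)$. So this sum is bounded too. These pairs also contribute at most $CT^{-1}\sum m_S^2$.

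By \eqref{eq:step2}, we can fix $T=T(\Nb,l)$ so that the pairs (i) and (ii) together contribute at most $\Gamma/4$ to the error.

\smallskip
(iii) \emph{$D<T\ell_{S'}$ and $S'$ is a block.} By \eqref{eq:whit}, $d\simeq M\ell_{S'}$ on $B(z_{S'},2T\ell_{S'})$. Hence $z_S\notin X$, so $S$ is a block and $\ell_S\simeq\ell_{S'}$. Each cell belongs to a bounded number of such pairs. On $S\times S'$, by \eqref{eq:chi},
\begin{equation}\label{eq:near}
 |y-y'|\lesssim\ell_S,\qquad0\le E(y,y')\lesssim(L/M)^2\,\ell_S^{-2}\,|y-y'|^{2-\alpha}.
\end{equation}

If $\kappa=0$, then \eqref{eq:dim} holds and $\alpha\le2$. Thus $E\lesssim(L/M)^2\ell_S^{-\alpha}$, and these pairs contribute at most $C(L/M)^2\sum m_S^2$. This is at most $\Gamma/4$ for large $M$.

If $\kappa>0$, take $M$ so large that $\chi(y)\cdot\chi(y')\ge1/2$ on $S\times S'$. Then \eqref{eq:near} gives $E\lesssim(L/M)^2G(y-y')\,\chi(y)\cdot\chi(y')$. So these pairs contribute at most $C(L/M)^2\sum_jI(|\sigma_j|)$. By \eqref{eq:step1}, this is at most $\kappa\int u^2\dd\mu$ for large $M$.

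In both cases the whole error is at most $\frac12\Gamma+\kappa\int u^2\dd\mu$. Together with the first inequality in \eqref{eq:step1}, this proves \eqref{eq:goal}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $2l<\Nb$ and $0<\eta_0<1$; if $\Nb<\min\{4l,2l+3\}$, the value $\eta_0=1$ is also allowed. There are positive constants $c=c(\Nb,l)$ and $C,A$ depending only on $\Nb,l,\eta_0$ such that, for every admissible $\mu$, every $\lambda\ge0$ and every $0<\eta\le\eta_0$,
\begin{equation}\label{eq:main}
 c\,\Vc(\lambda;W_\mu)\le N(-\lambda;H_\mu),\qquad N(-\lambda;H_{\eta\mu})\le C\,\Vc(\lambda/A;\eta W_\mu).
\end{equation}
In particular, if $2l<\Nb<\min\{4l,2l+3\}$, then
\[
 c\int_{\{W_\mu>\lambda\}}W_\mu^{\frac\Nb{2l}}\dd x\le N(-\lambda;H_\mu)\le C\int_{\{W_\mu>\lambda/A\}}W_\mu^{\frac\Nb{2l}}\dd x,\qquad\lambda\ge0 .
\]
Infinite values are allowed.
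\end{theorem}

Estimate \eqref{eq:intro} follows by applying the upper bound to $(1+\varepsilon)\mu$ with $\eta=1/(1+\varepsilon)$.

\begin{proof}
\textbf{The upper bound.} Put $A_2=C_1\max\{1,2A_1\}$. Under Condition~\ref{cond:X},
\begin{equation}\label{eq:both}
 N(-A_2\eta;H_{\eta\mu})\le C_{\eta_0}\,\eta^{\frac\Nb{2l}}|X|,\qquad0<\eta\le\eta_0 .
\end{equation}
For $\eta\le1/(2C_1)$ this follows from Lemma~\ref{lem:small}. For larger $\eta$ it follows from Lemma~\ref{lem:full} and monotonicity in $\eta$.

Let $\lambda>0$ and define $R_0$ by $A_2\eta R_0^{-2l}=\lambda$. Take the set $X$ of Lemma~\ref{lem:W}(3). We may assume that it is finite, since otherwise the bound we are about to obtain is infinite. The dilation $x\mapsto x/R_0$, with $\mu$ replaced by $R_0^{-\alpha}\mu(R_0\,\cdot)$, multiplies the spectrum by $R_0^{2l}$ and preserves deepness. After this dilation, Condition~\ref{cond:X} holds. So \eqref{eq:both} gives
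\[
 N(-\lambda;H_{\eta\mu})\le C'_{\eta_0}\,\eta^{\frac\Nb{2l}}\,\Vc\bigl((2R_0)^{-2l};W_\mu\bigr)=C'_{\eta_0}\,\Vc\bigl(\lambda/(4^lA_2);\eta W_\mu\bigr).
\]
The case $\lambda=0$ follows by letting $\lambda\downarrow0$.

\textbf{The lower bound.} Each shell $\Omega_k$ with $\varrho_k^{-2l}>\lambda$ carries a test function $u_k$ with $a_\mu[u_k]<-\lambda\|u_k\|^2$. These functions have disjoint supports, and Lemma~\ref{lem:W}(1) applies.
\end{proof}

\subsection{Estimates in terms of the Otelbaev function}
In this subsection we allow $\Nb\le2l$. In that case some kinetic energy of lower order is always left over.

\begin{lemma}\label{lem:low}
Let $\Nb\le2l$. There is $r_0=r_0(\Nb,l)\in(0,1/4]$ such that, if $B(0,1)$ is not deep, then
\[
 a_\mu[v]\ge\|\nabla^{l-1/2}v\|^2-C\|v\|^2,\qquad v\in C_0^\infty(B(0,r_0)).
\]
\end{lemma}

\begin{proof}
Let $\Nb<2l$. A fixed test function shows that $\mu(B(0,1/2))\lesssim1$. Also, $\sup v^2\lesssim r_0^{2l-\Nb}\|\nabla^lv\|^2$. So $a_\mu[v]\ge\frac12\|\nabla^lv\|^2$ for small $r_0$, which implies the claim.

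Let $\Nb=2l$. Let $k_0$ and $k_1$ be the kernels with the positive symbols $(|\xi|^{2l}+1)^{-1}$ and $(|\xi|^{2l}-|\xi|^{2l-1}+1)^{-1}$. Both symbols differ from $(1+|\xi|^2)^{-l}$ by an integrable function. Hence both kernels equal $c_\Nb\log^+(1/|y|)+O(1)$, with the same $c_\Nb>0$.

Let $\nu=f\mu$, where $f\ge0$ is bounded and vanishes outside $B(0,1/4)$. We use \eqref{eq:dual}, with $R=1$, for the function $\zeta\,(k_0*\nu)$, where $\zeta\in C_0^\infty(B(0,1))$ equals $1$ on $B(0,1/2)$. Away from the origin, $k_0$ is smooth and decays rapidly with its derivatives. So $(1-\zeta)(k_0*\nu)$ has $\Ht^l$ norm at most $C\nu(\R^\Nb)$. The orthogonality argument of Lemma~\ref{lem:key}, now for the form $\|\nabla^l\cdot\|^2+\|\cdot\|^2$, gives
\[
 \iint\bigl(k_0(y-y')-C_3\bigr)\dd\nu(y)\dd\nu(y')\le\int f^2\dd\mu .
\]
Fix $s\ge1$ so large that $|k_1(sy)|\le k_0(y)-C_3$ for $|y|\le1/s$, and put $r_0=1/(4s)$. Taking $f=|v|$, we see that the energy of $v\mu$ for the kernel $k_1(s\,\cdot)$ is at most $\int v^2\dd\mu$. The symbol of this kernel is $(|\xi|^{2l}-s|\xi|^{2l-1}+s^{2l})^{-1}$. As in \eqref{eq:CS}, we conclude that
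\[
 \int v^2\dd\mu\le\|\nabla^lv\|^2-s\|\nabla^{l-1/2}v\|^2+s^{2l}\|v\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:q}
Let $\Nb$ and $l$ be any positive integers with $\Nb<\min\{4l,2l+3\}$. For every admissible $\mu$ and every $\lambda>0$,
\begin{equation}\label{eq:q}
 c\,\lambda^{\frac\Nb{2l}}\Lc\{q_\mu>\lambda\}\le N(-\lambda;H_\mu)\le C\,\Vc(\lambda/A;q_\mu).
\end{equation}
The lower bound holds for all $\Nb$ and $l$.
\end{theorem}

\begin{proof}
\textbf{The upper bound.} For $2l<\Nb$, use Theorem~\ref{thm:main} and Lemma~\ref{lem:W}(2). Let $\Nb\le2l$. If no ball is deep, then $a_\mu\ge0$. Otherwise, construct the cubes $\Qc_M$ and the functions $\psi_Q$ as in Sect.~\ref{ss:cover}, with $\delta_\mu$ in place of $d$ and with $M=2/r_0$. These cubes partition $\R^\Nb$, and the balls $B(z_Q,\ell_Q/r_0)$ are not deep.

Put $u_Q=\psi_Qu$ and expand $\sum_Q\|\nabla^lu_Q\|^2-\|\nabla^lu\|^2$ by the Leibniz rule. The products of derivatives of $u$ of orders $l$ and $l-1$ cancel, since $\sum\psi_Q\nabla\psi_Q=0$. In the other terms containing a derivative of order $l$ we integrate by parts once. Only derivatives of $u$ of order less than $l$ remain. Writing $u=\sum\psi_Qu_Q$ in these terms, we get
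\[
 a_\mu[u]\ge\sum_Q\Bigl(a_\mu[u_Q]-C\sum_{k=0}^{l-1}\ell_Q^{2k-2l}\|\nabla^ku_Q\|^2\Bigr).
\]
By Lemma~\ref{lem:low}, scaling and interpolation,
\[
 a_\mu[u]\ge\sum_Q\bigl(c\,\ell_Q^{-1}\|\nabla^{l-1/2}u_Q\|^2-C_4\ell_Q^{-2l}\|u_Q\|^2\bigr).
\]
If $C_4\ell_Q^{-2l}\le\lambda$, the summand is at least $-\lambda\|u_Q\|^2$. By Rellich's theorem and scaling, any other summand becomes non-negative under a bounded number of linear conditions on $u_Q\in C_0^\infty(B_Q)$. Hence $N(-\lambda;H_\mu)\lesssim|\{Q:\ C_4\ell_Q^{-2l}>\lambda\}|$. Since $q_\mu\simeq\ell_Q^{-2l}$ on $Q$, the bound follows.

\textbf{The lower bound.} Let $R=\lambda^{-1/2l}$ and take a maximal $2R$-separated subset $Y$ of $\{q_\mu>\lambda\}$. The balls $B(x,R)$, $x\in Y$, are disjoint and deep, so $|Y|\le N(-\lambda;H_\mu)$. The balls $B(x,2R)$ cover $\{q_\mu>\lambda\}$.
\end{proof}

\begin{corollary}
Assume \eqref{eq:dim}. Then $N(-\lambda;H_\mu)<\infty$ for all $\lambda>0$ if and only if $q_\mu(x)\to0$ as $|x|\to\infty$. If also $2l<\Nb$, then $N(0;H_\mu)<\infty$ if and only if the family $\{\Omega_k\}$ is finite.
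\end{corollary}

\begin{proof}
The function $q_\mu$ is bounded. If it tends to zero, the upper bound in \eqref{eq:q} is finite. If it does not, the set $Y$ above is infinite for some $\lambda>0$. The last statement follows from Theorem~\ref{thm:main} with $\lambda=0$.
\end{proof}

\section{Lieb--Thirring-type estimates}

\subsection{General estimates}
Put $\LT_0(\mu)=N(0;H_\mu)$ and, for $\gamma>0$,
\[
 \LT_\gamma(\mu)=\gamma\int_0^\infty\lambda^{\gamma-1}N(-\lambda;H_\mu)\dd\lambda .
\]
When the negative spectrum is discrete, this is $\sum_k|\lambda_k|^\gamma$. In this section $p=\gamma+\frac\Nb{2l}$, and the constants may also depend on $\gamma$.

\begin{theorem}\label{thm:LT}
If $\Nb$ and $l$ are any positive integers satisfying \eqref{eq:dim} and $\gamma>0$, then
\begin{equation}\label{eq:LTq}
 \LT_\gamma(\mu)\simeq\int_{\R^\Nb}q_\mu^{\,p}\dd x .
\end{equation}
If $2l<\Nb$, $\gamma\ge0$, and $0<\eta\le\eta_0$ are as in Theorem~\ref{thm:main}, then
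\begin{equation}\label{eq:LTW}
 c\int_{\R^\Nb}W_\mu^p\dd x\le\LT_\gamma(\mu),\qquad\LT_\gamma(\eta\mu)\le C_{\eta_0}\,\eta^p\int_{\R^\Nb}W_\mu^p\dd x .
\end{equation}
\end{theorem}

\begin{proof}
For $\gamma=0$, this is \eqref{eq:main} with $\lambda=0$. For $\gamma>0$, integrate \eqref{eq:q} and \eqref{eq:main}, using
\[
 \gamma\int_0^\infty\lambda^{\gamma-1}\Vc(\lambda;w)\dd\lambda=\int w^p\dd x=p\int_0^\infty\lambda^{p-1}\Lc\{w>\lambda\}\dd\lambda .\qedhere
\]
\end{proof}

\subsection{Dependence on the coupling constant}
Eliminating $W_\mu$ from \eqref{eq:LTW} gives a statement about the spectrum alone.

\begin{corollary}\label{cor:mono}
Let $2l<\Nb$ and $\gamma\ge0$. For every admissible $\mu$,
\[
 \LT_\gamma(\eta\mu)\le C\,\eta^{\gamma+\frac\Nb{2l}}\,\LT_\gamma(\mu),\qquad0<\eta\le1 .
\]
\end{corollary}

\begin{proof}
For $\eta\le1/2$, use \eqref{eq:LTW} with $\eta_0=1/2$. For $\eta>1/2$, use $\LT_\gamma(\eta\mu)\le\LT_\gamma(\mu)$.
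\end{proof}

\begin{remark}
Thus, between any two values of the coupling constant, the number of bound states grows at least at the semiclassical rate, up to a fixed factor. The Weyl asymptotics show that the exponent cannot be increased. For $l=1$, $\gamma\ge2$ and function potentials, the inequality holds with $C=1$ by Stubbe's theorem \cite{Stubbe}.
\end{remark}

\section{Comparison with earlier results and sharpness}

\subsection{The capacitary Otelbaev function}
Let $\mu$ satisfy \cite[Condition 2.3]{NR}. We use two facts from \cite{NR}. First, by \cite[Lemma 2.10]{NR} and the definition of $\tau_2$, there is a constant $\varpi<\tau_2$ such that, for a cube $Q$ of edge $t$ and $u\in C_0^\infty(Q)$,
\[
 \int u^2\dd\mu\le\varpi\sup_{E\subset Q}\frac{\mu(E)}{\operatorname{Cap}_l(E)}\bigl(\|\nabla^lu\|^2+t^{-2l}\|u\|^2\bigr).
\]
Second, if $q^*_{\mu,\tau_1}(x)=t^{-2l}>0$, there is a non-zero $f\in\Ht^l(\R^\Nb)$, supported in the cube of edge $16t$ centred at $x$, with $a_\mu[f]\le-ct^{-2l}\|f\|^2$; see \cite[Lemma 4.5 and the proof of Theorem 4.6]{NR}.

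\begin{proposition}
With $\theta=\tau_2/\varpi>1$, we have
\[
 c\,q^*_{\mu,\tau_1}\le q_\mu\le q_{\theta\mu}\le4^lq^*_{\mu,\tau_2}.
\]
Consequently, Theorems~\ref{thm:main} and~\ref{thm:q} imply \eqref{eq:NR} for all $2l<\Nb$.
\end{proposition}

\begin{proof}
The second fact shows that $B(x,Ct)$ is deep, which gives the first inequality. The middle one is monotonicity. If $t^{-2l}>q^*_{\mu,\tau_2}(x)$, the first fact shows that $B(x,t/2)$ is not deep for $\theta\mu$, which gives the last one. Now the lower bound in \eqref{eq:NR} follows from that in \eqref{eq:q}. For the upper bound, apply Theorem~\ref{thm:main} to $\theta\mu$ with $\eta=1/\theta$, and use Lemma~\ref{lem:W}(2).
\end{proof}

\subsection{Sharpness of the restriction on the dimension}
Condition \eqref{eq:dim} fails in two cases: $l=1$, $\Nb\ge4$, and $l\ge2$, $\Nb\ge2l+3$. In the first case the obstruction comes from small wells, and in the second from thin tubes.

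The measures below are multiples of the area measure on bounded pieces of smooth hypersurfaces. They and their restrictions satisfy the capacitary condition, by \cite[Lemma 6.3]{NR}. We use the Birman--Schwinger principle: $N(-\lambda;H_\mu)$ equals the number of eigenvalues greater than $1$ of the operator $K_\lambda$ in $L^2(\mu)$ with the kernel of $((-\Delta)^l+\lambda)^{-1}$.

\begin{example}\label{ex:wells}
Let $l=1$ and $\Nb\ge4$. For every $n\in\mathbb N$ there is a measure $\mu$ supported in $B(0,1)$ with $N(-2;H_\mu)=0$ and $N(-1/2;H_\mu)\ge n$.
\end{example}

\begin{proof}
Let $s_r$ be the uniform probability measure on the sphere $|y|=r$, and put
\[
 J_r(\lambda)=(2\pi)^{-\Nb}\int\frac{|\widehat s_1(r\xi)|^2}{|\xi|^2+\lambda}\dd\xi .
\]
The resolvent kernel is positive and rotation invariant. So the operator it defines in $L^2(s_r)$ has norm $J_r(\lambda)$, attained on constants. Since $\Nb\ge4$, Fatou's lemma shows that $J_r(1/2)-J_r(1)$ and $J_r(1)-J_r(2)$ tend to infinity as $r\to0$.

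Fix distinct points $x_1,\dots,x_n\in B(0,1/2)$ and put $\mu=J_r(1)^{-1}\sum_is_r(\cdot-x_i)$. The operator $K_\lambda$ has $n$ diagonal blocks, each with top eigenvalue $J_r(\lambda)/J_r(1)$. Its off-diagonal part has norm $O(1/J_r(1))$ as $r\to0$. For small $r$, therefore, $\|K_2\|<1$, while $K_{1/2}$ has at least $n$ eigenvalues greater than $1$.
\end{proof}

\begin{example}\label{ex:tube}
Let $l\ge2$ and $\Nb\ge2l+3$. For every $n\in\mathbb N$ there is a measure $\mu$, supported in a ball independent of $n$, such that $a_{\mu|_B}\ge0$ for every unit ball $B$, while $N(-n;H_\mu)\ge1$.
\end{example}

\begin{proof}
Write $\R^\Nb=\R^{\Nb-1}\times\R$, with last coordinate $t$. Let $s_r$, $r<1$, now be the uniform probability measure on the sphere of radius $r$ in $\R^{\Nb-1}$. For a function $F$ on $\R^{\Nb-1}$ put
\[
 \langle F\rangle_r=(2\pi)^{1-\Nb}\int F(\xi)|\widehat s_1(r\xi)|^2\dd\xi .
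\]
Let $h\in L^2(\R)$ have compact support and unit norm, and let $\tilde h$ be its unitary Fourier transform. The energy of $s_r\otimes h\dd t$ for the kernel of $((-\Delta)^l+\lambda)^{-1}$ is $\langle F_{h,\lambda}\rangle_r$, where
\[
 F_{h,\lambda}(\xi)=\int_\R\frac{|\tilde h(\omega)|^2\dd\omega}{(|\xi|^2+\omega^2)^l+\lambda}.
\]
If $h$ is supported in an interval of length $2$, then $|\tilde h|^2\le1/\pi$. So at least half of the mass of $|\tilde h|^2$ lies in $|\omega|\ge1/2$, and
\[
 F_{h,0}\le F_0:=\tfrac12|\xi|^{-2l}+\tfrac12\bigl(|\xi|^2+\tfrac14\bigr)^{-l}.
\]
At infinity, $F_0=|\xi|^{-2l}-\frac l8|\xi|^{-2l-2}+O(|\xi|^{-2l-4})$.

Fix $t_0$ and $h_0\in C_0^\infty(-t_0,t_0)$ of unit norm with $\int|h_0'|^2\dd t\le1/16$. By convexity,
\[
 F_{h_0,n}\ge|\xi|^{-2l}-\tfrac l{16}|\xi|^{-2l-2}-n|\xi|^{-4l}.
\]
Since $l\ge2$, the locally integrable function $F_{h_0,n}-F_0$ is at least $c|\xi|^{-2l-2}$ for large $|\xi|$. Its integral is $+\infty$, because $\Nb-1\ge2l+2$. By Fatou's lemma, $\langle F_{h_0,n}\rangle_r>\langle F_0\rangle_r$ for small $r$. Fix such an $r$ and put
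\[
 \mu=\langle F_0\rangle_r^{-1}\,s_r\otimes\mathbf 1_{(-t_0,t_0)}\dd t .
\]
The test function $h_0(t)$ shows that $\|K_n\|>1$, so $N(-n;H_\mu)\ge1$.

On the other hand, let $g\in L^2(\mu)$ vanish for $t$ outside an interval of length $2$. The kernel $G$ is positive and rotation invariant. By the Schur test on the sphere, $I(g\mu)$ does not decrease when $g$ is replaced by $h(t)=\|g(\cdot,t)\|_{L^2(s_r)}$. The bound by $F_0$ then gives $I(g\mu)\le\int g^2\dd\mu$. Hence $a_{\mu|_B}\ge0$ for every unit ball $B$.
\end{proof}

These examples rule out more than our particular construction. Call a rule $\mu\mapsto w_\mu$, with $w_\mu\ge0$ measurable, a \emph{local effective potential} if, for some fixed $\beta>0$ and all $x$ and $t>0$, the truth of the inequality $w_\mu(x)>t$ depends only on the restriction of $\mu$ to $B(x,\beta t^{-1/2l})$. Both $q_\mu$ and $q^*_{\mu,\tau}$ are local.

\begin{theorem}\label{thm:sharp}
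Let $\Nb\ge\min\{4l,2l+3\}$. There is no local effective potential for which
\begin{equation}\label{eq:w}
 c\,\lambda^{\frac\Nb{2l}}\Lc\{w_\mu>A\lambda\}\le N(-\lambda;H_\mu)\le C\,\Vc(\lambda/A;w_\mu),\qquad\lambda>0,
\end{equation}
holds with fixed positive constants for all compactly supported $\mu$ satisfying the capacitary condition. Theorem~\ref{thm:main} fails for $\eta_0=1$, and \eqref{eq:LTq} fails for every $\gamma>0$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:w} holds. By the lower bound, $N(-\lambda;H_\mu)=0$ implies $w_\mu\le A\lambda$ a.e. In particular, $a_\mu\ge0$ implies $w_\mu=0$ a.e.

If $l=1$, take the measure of Example~\ref{ex:wells}. Then $w_\mu\le2A$ a.e. By locality and comparison with the zero measure, $w_\mu\le1/(2A)$ a.e. outside a ball independent of $n$. So the upper bound at $\lambda=1/2$ is bounded uniformly in $n$, a contradiction.

If $l\ge2$, take the measure of Example~\ref{ex:tube}. Then $w_{\mu|_B}=0$ a.e. for each unit ball $B$. By locality, $w_\mu\le(2\beta)^{2l}$ a.e. So the upper bound vanishes at $\lambda=n$ once $n\ge A(2\beta)^{2l}$, again a contradiction.

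Theorem~\ref{thm:main} with $\eta_0=1$, together with Lemma~\ref{lem:W}(2) and the lower bound in \eqref{eq:q}, would give \eqref{eq:w} for $w_\mu=q_\mu$. Finally, in both examples deep balls meet $\supp\mu$ and have radii bounded below uniformly in $n$. Hence $q_\mu(x)\le C(1+|x|)^{-2l}$, and the right-hand side of \eqref{eq:LTq} stays bounded, while $\LT_\gamma(\mu)\to\infty$ as $n\to\infty$.
\end{proof}

\end{document}
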